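\documentclass[a4paper,11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vv}{\mathsf{v}}

\begin{document}

\title{A short proof of exponential survival for the contact process over a dynamical $d$-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on a random $d$-regular graph whose edges are switched in pairs, each edge at a rate close to~$\vv$. Baptista da Silva, Oliveira and Valesin proved that the infection lasts for a time exponential in the number of vertices whenever the infection rate exceeds the critical value of their herds process, and that this value lies strictly below the critical value of the static $d$-regular tree. We give a short, self-contained proof of both statements. For the first, we reveal an edge when the infection uses it and forget it when it is switched with an unrevealed edge. This can be done so that the unrevealed part of the graph stays exactly uniform, and no information on the geometry of the graph is needed. For the second, we compute the drift of one function built from the static contact process.
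\end{abstract}

\section{Introduction}\label{s_intro}

\subsection{The contact process on finite graphs}
In the contact process with infection rate $\lambda>0$, each infected vertex of a graph recovers at rate one and passes the infection along each of its edges at rate~$\lambda$. On a finite graph the infection eventually disappears. The time this takes, when every vertex is infected at the start, is the \emph{extinction time}. For many sequences of graphs, its order of growth changes from logarithmic to exponential as $\lambda$ crosses the critical value of a related infinite system. We refer to~\cite{lig} for background.

\subsection{The contact process on the random $d$-regular graph}
Fix $d\ge3$ and let $nd$ be even. Attach $d$ half-edges to each of the vertices $1,\dots,n$. A perfect matching of the half-edges defines a $d$-regular multigraph, whose edges are the matched pairs. Choosing the matching uniformly gives the \emph{random $d$-regular graph}.

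Write $\T$ for the infinite $d$-regular tree, and $\lambda_c(\T)\in(0,\infty)$ for the supremum of the rates at which the contact process on $\T$, started from one vertex, almost surely dies out. Lalley and Su~\cite{ls} and Mourrat and Valesin~\cite{mv} identified $\lambda_c(\T)$ as the threshold for the random $d$-regular graph: the extinction time is logarithmic in $n$ below it and exponential in $n$ above it.

\subsection{The contact process on the switching graph; main result}
A \emph{switch} of two edges $\{a,b\}$ and $\{a',b'\}$ replaces them either by $\{a,a'\},\{b,b'\}$ or by $\{a,b'\},\{b,a'\}$; see~\cite{cdg}. Given $\vv>0$, the \emph{switching graph} $(G_t)_{t\ge0}$ starts from the random $d$-regular graph and performs each of the two switches of each pair of edges at rate
\[\upsilon:=\frac{\vv}{nd}.\]
Let $\xi_t$ be the infected set of the contact process on $(G_t)$, with all vertices infected at time zero, and let $\tau$ be its extinction time. Let $\bar\lambda(\vv)$ be the critical value of the herds process of~\cite{sov}, whose definition we recall in Section~\ref{s_herds}. Our purpose is to give a new proof of the main theorem of that paper, with the same threshold.

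\begin{theorem}[\cite{sov}]\label{thm_main}
Let $d\ge3$ and $\vv>0$. Then $0<\bar\lambda(\vv)<\lambda_c(\T)$, and for every $\lambda>\bar\lambda(\vv)$ there is $c>0$ such that
\[\P(\tau>e^{cn})\xrightarrow{n\to\infty}1.\]
\end{theorem}

The proof shows that $\P(\tau\le e^{cn})\le e^{-cn}$ for all large~$n$.

\subsection{Methods of proof and organization of paper}
In Section~\ref{s_herds} we describe the herds process as a branching system of finite trees that grow and break apart. In Section~\ref{s_pruned} we show that, if it survives, then it still survives when large trees are discarded and the others are killed at a small rate. The extinction probability $q$ of this pruned process satisfies a strict drift inequality, whose slack is due to the killing.

In Section~\ref{s_graph} we follow a part of the infection on $(G_t)$ while revealing the edges that it uses. The key point is Lemma~\ref{lem_average}: switches allow us to forget revealed edges at rate about $\vv$, in such a way that the remaining half-edges stay uniformly matched. As long as few edges are revealed, the revealed components thus jump at almost the same rates as herds. The product of $q$ over these components then has non-positive drift, and this leads to exponential survival.

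In Section~\ref{s_strict} we prove that $\bar\lambda(\vv)<\lambda_c(\T)$. We weigh a set of particles by the expected total infection time that it would generate on the static tree. Just below the point where this weight diverges, it loses a bounded amount per particle and unit of time, whereas separating two adjacent particles increases it by a large amount.

\subsection{Discussion and related works}
The herds process is due to~\cite{sov}. So are the plan of comparing the infection with a truncated version of it, the use of one-particle herds to restart that version, and the idea of deriving the strict inequality from the divergence of the total infection time. The proof in~\cite{sov} embeds in $G_t$ a whole neighborhood of each herd. It involves rules for regrowing these neighborhoods after a switch, an irreducibility bound uniform in the truncation, a Perron--Frobenius eigenfunction, and a bound on the number of short cycles over exponentially long times. Its strict inequality comes from two further processes, with marked particles and frozen herds, and a chain of estimates relating five functionals. None of these steps is needed here, and we use no result of~\cite{sov}.

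Schapira and Valesin~\cite{sv} proved that extinction is logarithmically fast for $\lambda<\bar\lambda(\vv)$, so the threshold in Theorem~\ref{thm_main} cannot be lowered; for the supercritical phase they rely on~\cite{sov}. They also proved that $\bar\lambda$ is strictly decreasing in $\vv$, through a Russo-type formula for the herds process. That result is stronger than the strict inequality considered here, and we do not recover it. Section~\ref{s_strict} shares with their work the idea of measuring what a split adds to an expected number of particles, but does this for the static process, where additivity makes the computation immediate. Such uses of additivity go back to Harris~\cite{harris}.

Revealing edges at transmissions and forgetting them at updates is the idea of the ``wait-and-see'' process of Jacob, Linker and M\"orters~\cite{jlm}, who use it to bound the infection from above on networks with independent edges. For the switching graph, an exploration that keeps track of known edges appears in the study of two random walks by Avena, Baldasso, Hazra, den Hollander and Quattropani~\cite{abhhq}. Lemma~\ref{lem_average} is an intertwining relation in the sense of Rogers and Pitman~\cite{rp}.

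\subsection{Some set and graph notation}
We write $[n]=\{1,\dots,n\}$, and $|A|$ for the cardinality of a set~$A$. We fix a vertex $o$ of $\T$ and write $x\sim y$ for adjacency in~$\T$. Subtrees of $\T$ are connected and are identified with their vertex sets. Multigraphs on $[n]$ are identified with their edge sets, and self-loops and parallel edges count as cycles.

\section{The herds process}\label{s_herds}

A \emph{herd} is a pair $H=(S,A)$, where $S$ is a finite subtree of $\T$ and $A\subset S$ is a non-empty set of \emph{particles}. Its \emph{size} is $|S|$, and a herd of size one is a \emph{seed}. In the \emph{herds process}, each herd $(S,A)$ makes the following \emph{moves}, independently of the other herds:
\begin{itemize}
\item \emph{death}: for each $x\in A$, at rate one, it becomes $(S,A\setminus\{x\})$;
\item \emph{birth}: for each $x\in A$ and each $y\sim x$, at rate $\lambda$, it becomes $(S\cup\{y\},A\cup\{y\})$ (this counts as a birth even if $y\in A$);
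\item \emph{split}: for each edge of $S$, at rate $\vv$, it is replaced by $(S_1,A\cap S_1)$ and $(S_2,A\cap S_2)$, where $S_1,S_2$ are the two subtrees left by deleting that edge.
\end{itemize}
Pairs without particles are dropped. Unless we say otherwise, the process starts from one seed.

In~\cite{sov} only the sets $A$ are recorded, and a set splits at rate $\vv$ across each edge of $\T$ that has particles on both sides. All such edges lie in $S$, and a split at any other edge of $S$ leaves $A$ intact. Our sets $A$ therefore evolve exactly as in~\cite{sov}.

Let $X_t$ be the number of particles at time $t$, and let $Z_t$ be one plus the number of births up to time~$t$. At any time up to $t$, the sizes of the herds add up to at most~$Z_t$. Since $Z_t$ increases at rate $d\lambda X_t\le d\lambda Z_t$, comparison with a Yule process gives $\E[Z_t]\le e^{d\lambda t}$. Only finitely many moves fit between two births, so the process does not explode.

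The process \emph{dies} if $X_t=0$ for some $t$, and \emph{survives} otherwise. Its critical value is
\[\bar\lambda(\vv):=\sup\{\lambda:\ \text{the herds process dies almost surely}\}.\]
The survival probability is non-decreasing in~$\lambda$. Indeed, in the process with rate $\lambda'>\lambda$, color the first particle, and let each birth from a colored particle color its target with probability $\lambda/\lambda'$. The non-empty sets of colored particles of the herds then evolve as the sets $A$ do at rate~$\lambda$.

The first assertion of Theorem~\ref{thm_main} is contained in the next statement, which we prove in Section~\ref{s_strict}.

\begin{theorem}\label{thm_strict}
For every $\vv>0$ we have $1/d\le\bar\lambda(\vv)<\lambda_c(\T)$.
\end{theorem}

We will use supercriticality only through the following consequence.

\begin{lemma}\label{lem_mean}
If $\lambda>\bar\lambda(\vv)$, then $\E[X_t]\to\infty$ as $t\to\infty$.
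\end{lemma}
\begin{proof}
Whatever the current non-empty state, the next move other than a split is a death with probability $1/(1+d\lambda)$. Given the history up to time $t$, the process thus dies with probability at least $(1+d\lambda)^{-X_t}$. By L\'evy's zero--one law, this conditional probability tends to zero almost surely on the event of survival. Hence $X_t\to\infty$ with positive probability, and Fatou's lemma applies.
\end{proof}

\section{The pruned herds process}\label{s_pruned}

\subsection{Definition and survival}
Given $K\in\mathbb N$, the \emph{$K$-pruned process} is obtained from the herds process by discarding herds, along with their future descendants, in two ways. A herd is discarded as soon as its size exceeds $K$, and every herd is also discarded at rate $K^{-2}$, independently of everything else.

\begin{proposition}\label{prop_pruned}
If $\E[X_t]\to\infty$, then for some $K$ the $K$-pruned process survives with positive probability. In particular, so does the herds process.
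\end{proposition}
\begin{proof}
Let $N_t$ be the number of seeds in the herds process at time~$t$. A particle acquires new edges only by giving birth. So a particle present at time $t$ forms a seed at time $t+1$ if, in between, it neither dies nor gives birth, and each of its at most $d$ edges splits. This gives
\[\E[N_{t+1}]\ge e^{-1-d\lambda}(1-e^{-\vv})^d\,\E[X_t],\]
and we can fix $T$ with $\E[N_T]>1$.

On $\{Z_T\le K\}$, there are at most $K$ herds at each time up to $T$, all of size at most~$K$. Given such a trajectory, nothing is discarded by time $T$ with probability at least $e^{-T/K}$. The expected number of seeds of the pruned process at time $T$ is therefore at least
\[e^{-T/K}\,\E[N_T\mathbf 1\{Z_T\le K\}],\]
which exceeds one for large~$K$. Distinct seeds start independent copies of the process, so the seeds at times $0,T,2T,\dots$ contain a supercritical Galton--Watson process.
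\end{proof}

\subsection{Extinction probabilities}\label{ss_q}
Fix $\lambda>\bar\lambda(\vv)$, and take $K$ from Lemma~\ref{lem_mean} and Proposition~\ref{prop_pruned}. Let $q(H)$ be the probability that the $K$-pruned process started from $H$ dies, with $q=1$ for pairs that have no particles or have size larger than~$K$. It depends only on the isomorphism class of $H=(S,A)$, because the embedding of $S$ in $\T$ plays no role in the dynamics: a particle $x$ attaches a new occupied leaf to $S$ at rate $\lambda(d-\deg_S(x))$.

For a move $\sigma$ of $H$, let $r(\sigma)$ be its rate. Its \emph{factor} $\phi(\sigma)$ is the product of $q$ over the one or two pairs that it produces, divided by~$q(H)$.

\begin{lemma}\label{lem_q}
There is $\rho\in(0,1)$ such that every herd $H$ of size at most $K$ satisfies $\rho\le q(H)\le1-\rho$ and
\begin{equation}\label{eq_slack}
\sum_{\sigma\text{ move of }H}r(\sigma)\,(\phi(\sigma)-1)\le-\rho K^{-2}.
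\end{equation}
\end{lemma}
\begin{proof}
We have $q(H)>0$ because $H$ may be discarded before it moves. We have $q(H)<1$ because all its edges may split before anything else happens, which leaves a seed. There are finitely many isomorphism classes, so the bounds on $q$ hold for some~$\rho$. Conditioning on the first jump gives
\[q(H)\sum_\sigma r(\sigma)\,(\phi(\sigma)-1)+K^{-2}(1-q(H))=0,\]
and~\eqref{eq_slack} follows.
\end{proof}

\section{Switching graph and revealed herds}\label{s_graph}

We keep $\lambda$, $K$, $q$ and $\rho$ as in Section~\ref{ss_q}, and set
\[R:=1+d\lambda+\vv,\qquad B:=\frac{RK}{\rho^2},\qquad \varepsilon:=\frac{\rho}{6BK^2},\qquad m:=\lfloor\varepsilon n\rfloor,\qquad k:=\Big\lfloor\frac{\vv m}{8R}\Big\rfloor.\]
Note that $\varepsilon\le1/6$, $k\le m$ and $d\lambda k\le\vv m/8$. We assume that $n$ is large enough that $k\ge1$.

\subsection{Revealing and forgetting edges}
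We construct $(\xi_t)$ from independent Poisson clocks, also independent of~$(G_t)$. Each vertex has a recovery clock of rate one. Each half-edge has a transmission clock of rate $\lambda$; when it rings, the vertex of this half-edge, if infected, infects the other endpoint of the edge that currently contains it.

We now define a set $M_t\subset G_t$ of \emph{revealed edges} and a set of vertices $\zeta_t$, starting from $M_0=\varnothing$ and $\zeta_0=[k]$. Call $(M,\zeta)$ \emph{saturated} if $|M|=m$ or $|\zeta|=k$. The rules are as follows.
\begin{itemize}
\item When the recovery clock of a vertex of $\zeta$ rings, that vertex leaves~$\zeta$.
\item When the clock of a half-edge of a vertex of $\zeta$ rings and $(M,\zeta)$ is not saturated, the edge containing this half-edge is included in $M$, and its other endpoint is included in~$\zeta$. Either may be there already.
\item When two edges of $M$ are switched, the two new edges replace them in~$M$.
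\item When an edge of $M$ is switched with an edge outside $M$, it is \emph{forgotten}: it leaves $M$, and neither new edge enters~$M$. In addition, each edge of $M$ is forgotten at rate $\upsilon$ with no change in the graph.
\end{itemize}
After each jump we \emph{prune}: we remove from $\zeta$ all vertices whose component in the multigraph $([n],M)$ is not a tree with at most $K$ vertices. Pruning does not change~$M$. By construction, $|M_t|\le m$, $|\zeta_t|\le k$ and
\begin{equation}\label{eq_inclusion}
\zeta_t\subset\xi_t\qquad\text{for all }t\ge0.
\end{equation}

Call a half-edge \emph{free} if it belongs to no edge of $M$, and let $u=nd-2|M|$ be the number of free half-edges. The extra forgetting rate $\upsilon$ is there to make the next lemma exact.

\begin{lemma}[Averaging over the graph]\label{lem_average}
For each $t$, the pair $(M_t,\zeta_t)$ has the law at time $t$ of the Markov chain started from $(\varnothing,[k])$ with the following jumps, each followed by pruning:
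\begin{itemize}
\item[$\mathrm{(i)}$] each vertex of $\zeta$ leaves $\zeta$ at rate one;
\item[$\mathrm{(ii)}$] unless the state is saturated, each half-edge $a$ of each vertex of $\zeta$ transmits at rate $\lambda$: if $a$ is free, it is first matched in $M$ to a uniformly chosen other free half-edge; then the vertex of its partner in $M$ is included in~$\zeta$;
\item[$\mathrm{(iii)}$] each switch of two edges of $M$ occurs at rate~$\upsilon$;
\item[$\mathrm{(iv)}$] each edge of $M$ is forgotten at rate $(u+1)\upsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L$ be the generator of this chain, and $\widehat L$ that of the finite Markov chain $(G_t,M_t,\zeta_t)$. Let $\mathcal G(M)$ be the set of perfect matchings containing~$M$. For a function $F(G,M,\zeta)$, let $\Pi F(M,\zeta)$ be its average over $G\in\mathcal G(M)$. We claim that
\begin{equation}\label{eq_intertwine}
\Pi\widehat L=L\Pi.
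\end{equation}
This implies $\Pi e^{t\widehat L}=e^{tL}\Pi$. Since $G_0$ is uniform on $\mathcal G(\varnothing)$, the lemma follows by applying both sides to functions of $(M,\zeta)$ alone.

Fix $(M,\zeta)$, and sort the jumps $(G,M,\zeta)\to(G',M',\zeta')$ into the classes below. The total rate of each class does not depend on~$G$. To prove~\eqref{eq_intertwine}, it is therefore enough to take $G$ uniform on $\mathcal G(M)$ and to check for each class that $(M,\zeta)$ changes as in the statement, and that $G'$ is uniform on $\mathcal G(M')$ given $(M',\zeta')$. Pruning can be ignored, as it does not involve~$G$.

\emph{A recovery at a given vertex, or a transmission by a given half-edge that is not free.} Neither $G$ nor $M$ changes, and $\zeta'$ does not depend on~$G$.

\emph{A transmission by a given free half-edge.} Its partner in $G$ is uniform among the other free half-edges. Given the partner, $G'=G$ is uniform on $\mathcal G(M')$.

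\emph{A given switch of two edges of $M$.} It maps $\mathcal G(M)$ bijectively onto $\mathcal G(M')$.

\emph{All switches of two edges outside $M$.} These leave $(M,\zeta)$ unchanged. Their rates are symmetric, so they preserve the uniform law on $\mathcal G(M)$.

\emph{All jumps that forget a given edge $\{a,b\}\in M$.} There are $u+1$ of these, each of rate $\upsilon$: two switches with each of the $u/2$ edges outside $M$, and the jump that keeps the graph unchanged. Every $G'\in\mathcal G(M')$ results from exactly one $G\in\mathcal G(M)$ and one of these jumps. Indeed, if $\{a,b\}\in G'$, the graph was kept unchanged. Otherwise $G'$ contains two edges $\{a,a'\}$ and $\{b,b'\}$, and it was produced by switching $\{a,b\}$ with $\{a',b'\}$. Hence $G'$ is uniform on $\mathcal G(M')$.
\end{proof}

\subsection{Drift estimates and survival}
From now on we work with the chain of Lemma~\ref{lem_average} and its generator~$L$. Because of pruning, each component of $([n],M)$ that meets $\zeta$ is a tree with at most $K$ vertices and degrees at most~$d$. Taking its vertices in $\zeta$ as particles, we regard it as a herd. Let $H_1,\dots,H_J$ be these herds, and define
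\[Q(M,\zeta):=\prod_{i=1}^Jq(H_i).\]
By Lemma~\ref{lem_q} we have $Q\le e^{-\rho J}$. Also, $Q=1$ when $\zeta=\varnothing$.

\begin{lemma}\label{lem_drift}
In every state, $LQ\le BJe^{-\rho J}$. In every state that is not saturated, $LQ\le0$.
\end{lemma}
\begin{proof}
A jump alters at most two herds, so it multiplies $Q$ by a factor in $(0,\rho^{-2}]$. The ratio $LQ/Q$ is the sum of $\text{rate}\times(\text{factor}-1)$ over all jumps. Only recoveries, transmissions and jumps involving an edge of a herd contribute to it. A given edge of $M$ is switched within $M$ at rate
\begin{equation}\label{eq_rate_switch}
2(|M|-1)\upsilon\le\varepsilon\vv,
\end{equation}
and is forgotten at rate
\begin{equation}\label{eq_rate_forget}
(u+1)\upsilon=\vv-(2|M|-1)\upsilon\ \in\ [(1-\varepsilon)\vv,\,\vv].
\end{equation}
These two rates add up to less than~$\vv$. A herd has at most $K$ particles and at most $K$ edges, so the contributing jumps have total rate at most $RKJ$. Hence $LQ\le BJQ$, which gives the first bound.

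Now suppose that the state is not saturated. We compare $LQ/Q$ with the sum over $H_1,\dots,H_J$ of the left-hand side of~\eqref{eq_slack}. Recoveries and transmissions along edges of $M$ have the same rates and factors as deaths and births within~$S$. Three kinds of jumps remain.
\begin{itemize}
\item A particle $x$ of a herd $(S,A)$ has $d-\deg_S(x)$ free half-edges, one for each birth from $x$ to a vertex outside~$S$. A transmission by a free half-edge has the same factor as such a birth, unless it hits a vertex that is in $\zeta$ or is incident to~$M$. Since $u-1\ge nd/2$, this has probability at most $d(k+2m)/(u-1)\le6\varepsilon$. The error is at most $6\varepsilon d\lambda K\rho^{-2}$ per herd.
\item Forgetting an edge has the same factor as splitting it. By~\eqref{eq_rate_forget}, the difference in rates causes an error of at most $\varepsilon\vv K\rho^{-2}$ per herd.
\item Switches within $M$ correspond to no move. By~\eqref{eq_rate_switch}, they contribute at most $\varepsilon\vv K\rho^{-2}$ per herd.
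\end{itemize}
The errors add up to at most $6\varepsilon B$ per herd. By~\eqref{eq_slack} and the choice of $\varepsilon$,
\[LQ/Q\le J\,(-\rho K^{-2}+6\varepsilon B)=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
In view of Theorem~\ref{thm_strict}, it remains to bound~$\tau$. Let
\[Y:=2^{|M|-m}\qquad\text{and}\qquad W:=Q+Y.\]
The number $|M|$ increases by one at rate at most $d\lambda k\le\vv m/8$. By~\eqref{eq_rate_forget}, it decreases by one at rate at least $\vv|M|/2$. Therefore
\begin{equation}\label{eq_Y}
LY\le\frac{\vv}{8}\,(m-2|M|)\,2^{|M|-m}.
\end{equation}
We claim that, for large $n$ and in every state,
\[LW\le\delta_n:=Bke^{-\rho k/K}+\vv m2^{-m/2}.\]
If $|M|=m$, then Lemma~\ref{lem_drift} and~\eqref{eq_Y} give $LW\le B/\rho-\vv m/8$, which is negative for large~$n$. Suppose that $|M|<m$. The right-hand side of~\eqref{eq_Y} is positive only when $|M|<m/2$, so $LY\le\vv m2^{-m/2}$. If $|\zeta|<k$, then $LQ\le0$. If $|\zeta|=k$, then $k/K\le J\le k$, so $LQ\le Bke^{-\rho k/K}$. This proves the claim.

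Since $W\ge1$ when $\zeta=\varnothing$, we obtain from~\eqref{eq_inclusion}, Lemma~\ref{lem_average} and Dynkin's formula that
\[\P(\tau\le t)\le\P(\zeta_t=\varnothing)\le\E[W(M_t,\zeta_t)]\le e^{-\rho k}+2^{-m}+t\,\delta_n.\]
Both $k$ and $m$ grow linearly in~$n$. For $c>0$ small enough and $t=e^{cn}$, the right-hand side is thus at most $e^{-cn}$ for all large~$n$.
\end{proof}

\section{Strict decrease of critical value: proof of Theorem~\ref{thm_strict}}\label{s_strict}

This section does not use Section~\ref{s_graph}, and $\lambda$ is again arbitrary.

\subsection{Total infection time on the static tree}
For finite $A\subset\T$, let $(\eta^A_t)$ be the contact process on $\T$ started from~$A$. We build all these processes from the same Poisson clocks, so that they are additive: $\eta_t^{A\cup A'}=\eta^A_t\cup\eta_t^{A'}$. Their generator is
\[\Omega f(A)=\sum_{x\in A}\big(f(A\setminus\{x\})-f(A)\big)+\lambda\sum_{x\in A}\sum_{y\sim x}\big(f(A\cup\{y\})-f(A)\big).\]
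If $I(A)$ denotes the number of edges with both endpoints in $A$, then the function $A\mapsto|A|$ satisfies
\begin{equation}\label{eq_size}
\Omega|A|=(d\lambda-1)|A|-2\lambda I(A).
\end{equation}
Define
\[h(A):=\int_0^\infty\E[|\eta^A_t|]\,\mathrm dt\qquad\text{and}\qquad\chi=\chi(\lambda):=h(\{o\}).\]
Additivity gives $h(A)\le\chi|A|$. The next lemma is standard (compare~\cite[Part~I]{lig}); we include its proof for completeness.

\begin{lemma}\label{lem_chi}
There is $\lambda_*\in(1/d,\lambda_c(\T)]$ such that $\chi(\lambda)<\infty$ for $\lambda<\lambda_*$, and $\chi(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$.
\end{lemma}
\begin{proof}
Let $g_\lambda(t):=\E[|\eta_t^{\{o\}}|]\le e^{d\lambda t}$. By additivity and the Markov property, $g_\lambda(s+t)\le g_\lambda(s)g_\lambda(t)$. Hence $\chi(\lambda)<\infty$ if and only if $g_\lambda(t)<1$ for some~$t$.

For fixed $t$, the function $\lambda\mapsto g_\lambda(t)$ is non-decreasing and continuous. To see this, couple all rates $\lambda\le\Lambda$ by thinning transmission clocks of rate~$\Lambda$. Only finitely many rings are used by time $t$ at rate $\Lambda$, so $|\eta_t^{\{o\}}|$ is almost surely continuous at any given $\lambda$, and dominated convergence applies.

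It follows that $\{\lambda>0:\chi(\lambda)<\infty\}$ is an open interval $(0,\lambda_*)$. It contains $1/d$, since~\eqref{eq_size} gives
\[g_{1/d}(1)=1-\frac2d\int_0^1\E[I(\eta_t^{\{o\}})]\,\mathrm dt<1.\]
The process dies out when $\chi$ is finite, so $\lambda_*\le\lambda_c(\T)$. Finally, by monotone convergence, $\chi(\lambda)\uparrow\chi(\lambda_*)=\infty$ as $\lambda\uparrow\lambda_*$.
\end{proof}

\begin{lemma}\label{lem_gain}
Let $1/d<\lambda<\lambda_*$ and $\gamma:=\big(1-\frac1{d\lambda}\big)\chi$. Then $\Omega h(A)=-|A|$ for all finite~$A$. Moreover, for disjoint finite sets $A_1,A_2$, the quantity
\[\Delta(A_1,A_2):=h(A_1)+h(A_2)-h(A_1\cup A_2)\]
is non-negative, and it is at least $\gamma$ if an edge joins $A_1$ to~$A_2$.
\end{lemma}
\begin{proof}
The first statement follows by conditioning on the first jump. By additivity,
\[\Delta(A_1,A_2)=\int_0^\infty\E\big[|\eta_t^{A_1}\cap\eta_t^{A_2}|\big]\,\mathrm dt,\]
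which is non-negative and non-decreasing in both sets. By symmetry, it remains to consider $A_1=\{o\}$ and $A_2=\{y\}$ with $y\sim o$. The equation $\Omega h(\{o\})=-1$ reads
\[-\chi+d\lambda\big(h(\{o,y\})-\chi\big)=-1,\]
so that
\[\Delta(\{o\},\{y\})=2\chi-h(\{o,y\})=\chi-\frac{\chi-1}{d\lambda}\ge\gamma.\qedhere\]
\end{proof}

\subsection{Growth of the herds process}
\begin{proof}[Proof of Theorem~\ref{thm_strict}]
Splits conserve particles, so~\eqref{eq_size} gives $\E[X_t]\le e^{(d\lambda-1)t}$. Hence $\bar\lambda(\vv)\ge1/d$.

For the upper bound, take $1/d<\lambda<\lambda_*$ and define
\[w(A):=h(A)+\frac{\vv\gamma}{2\lambda}\,|A|.\]
Then $w(A)\le C|A|$, where $C:=w(\{o\})$. Let $U_t$ be the sum of $w(A)$ over the herds $(S,A)$ present at time~$t$.

The deaths and births of a herd $(S,A)$ contribute $\Omega w(A)$ to the drift of~$U_t$. By Lemma~\ref{lem_gain}, no split decreases $U_t$, and a split at one of the $I(A)$ edges joining two particles increases it by at least~$\gamma$. By~\eqref{eq_size} and Lemma~\ref{lem_gain}, the herd therefore contributes at least
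\begin{align*}
\Omega w(A)+\vv\gamma I(A)&=-|A|+\frac{\vv\gamma}{2\lambda}\big((d\lambda-1)|A|-2\lambda I(A)\big)+\vv\gamma I(A)\\
&=\beta|A|,\qquad\text{where }\beta:=\frac{\vv(d\lambda-1)^2}{2d\lambda^2}\,\chi(\lambda)-1.
\end{align*}
By Lemma~\ref{lem_chi}, we can fix $\lambda\in(1/d,\lambda_*)$ for which $\beta>0$. The drift of $U_t$ is then at least $\beta U_t/C$, so $e^{-\beta t/C}U_t$ is a local submartingale. On $[0,t]$ it is bounded by the integrable variable $CZ_t$, so it is a submartingale. Consequently
\[\E[X_t]\ge\E[U_t]/C\ge e^{\beta t/C}\xrightarrow{t\to\infty}\infty.\]
By Proposition~\ref{prop_pruned}, the herds process survives with positive probability at this value of $\lambda$, and hence at all larger values. We conclude that $\bar\lambda(\vv)\le\lambda<\lambda_*\le\lambda_c(\T)$.
\end{proof}

\end{document}
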